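\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the Simulation of SDEs Driven by L\'evy Noise\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit scheme is constructed for $d$-dimensional stochastic differential equations driven by $m$ Wiener processes and by jumps of finite intensity, with smooth coefficients that may grow super-linearly. Its error, measured by a coupling, decays exponentially in a parameter $n$. Its cost is $(dmn)^{O(\log n)}$, up to a factor polynomial in the horizon and in the size of the coefficients. No commutativity, ellipticity, H\"ormander or global monotonicity condition is needed. In particular, polynomial equations with an energy bound can be simulated in time quasi-polynomial jointly in the dimension, the horizon and the number of correct digits.
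\end{abstract}

\section{Introduction}

Stochastic differential equations (SDEs) with jumps describe systems in which continuous fluctuations are mixed with sudden events. The equations met in fluid mechanics, population dynamics or finance often have many state variables, polynomial coefficients and a noise that acts only in some directions. Their solutions have to be simulated, and the basic question is how much work one sample with error $\varepsilon$ requires.

For super-linear coefficients the Euler scheme can diverge \cite{HJK11}, and taming \cite{HJK12,Sab13,DKS} restores convergence. Kumar and Sabanis \cite{KS} constructed a tamed Milstein scheme for jumps of finite intensity, with order arbitrarily close to one, and pointed towards schemes of every order; see \cite{KS19,SZ} for later steps. They also noted that their scheme needs commutativity conditions in order to be implemented. In general, the Wiener increments alone give only order $1/2$ \cite{CC}, and the Milstein scheme with the L\'evy areas of \cite{Wik} has cost of order $\varepsilon^{-3/2}$. Moreover, an It\^o--Taylor scheme of order $k$ contains about $m^{2k}$ iterated integrals, so raising the order would be exponentially expensive even if these integrals were available. For polynomial ordinary differential equations, by contrast, the cost is polynomial in the number of digits \cite{BGP}.

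Faster methods are known if the error is measured in a Wasserstein distance, that is, if the scheme may be coupled with the noise in any way. Davie \cite{Dav} obtained higher orders under non-degeneracy conditions, and orders up to one without such conditions are studied in \cite{Dav14,FL}. The method of Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV} has any prescribed order for Lipschitz test functions if the Lie brackets of the coefficients are finitely generated. It rests on the gradient bounds of \cite{KuSt}, whose constants depend on that bracket structure, and on cubature formulas, which are hard to construct in high degree \cite{HT,KCF}. Recently, Blanchet, Jin and Liu \cite{BJL} simulated uniformly elliptic diffusions exactly at finite expected cost, with a rejection constant that is exponential in the dimension. Chen, Chewi, Rakhlin and Zhang \cite{CCRZ} obtained costs polynomial in $d$ and $\log(1/\varepsilon)$ for Langevin dynamics by Girsanov's theorem, which requires a tractable process with the same diffusion coefficient.

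This article treats general degenerate and non-commutative noise. We show that $n$ digits can be obtained with $(dmn)^{O(\log n)}$ operations in the worst case. The bound involves upper bounds on the coefficients and their derivatives, and no measure of non-degeneracy. We are not aware of an earlier bound for such equations that is quasi-polynomial in the dimension and in the number of digits simultaneously.

The scheme combines cubature with a graded mesh, as in \cite{Kus,LV}. The main new ingredient is a substitute for the gradient bounds, proved in Section \ref{sec:smooth}: up to an exponentially small error, the semigroup is a holomorphic function of the logarithm of the signature of a short initial piece of the noise. As in Bismut's approach to the Malliavin calculus \cite{Bis}, a perturbation is compensated by a shift of the Wiener path, and as in \cite{HM} this is done only approximately, on successive time windows. Here the compensation is a Newton iteration in the free nilpotent group. Each window removes the Lie brackets up to a certain length, this length grows geometrically, and so $O(\log n)$ windows suffice. The equation enters only through a subspace of codimension at most $d$ in the free Lie algebra. This is why neither a bracket condition nor the exponentially large dimension of that algebra appears. The cubature path is generated by rejection sampling with a randomized perturbation series, a device familiar from exact and unbiased simulation \cite{BR,BK,BJL}.

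Throughout, $|x|$ is the Euclidean norm, $xy$ is the inner product and $B_r=\{x\in\R^d:|x|\le r\}$. For a matrix $\sigma$, the symbols $|\sigma|$, $\sigma^*$ and $\sigma^{(j)}$ denote its Hilbert--Schmidt norm, its transpose and its $j$th column. The operator norm of the $k$th derivative of a map $f$ is written $\|D^kf\|$.

\section{Main Results}

Let $w$ be an $m$-dimensional Wiener process and let $N$ be a Poisson random measure with intensity $\nu(dz)dt$ on a mark space $(Z,\mathscr Z)$, both with respect to a filtration satisfying the usual conditions. Put $\tilde N(dt,dz):=N(dt,dz)-\nu(dz)dt$. Let $T\ge1$ and suppose that $(x_t)_{t\le T}$ solves the $d$-dimensional SDE
\begin{equation}\label{eq:sde}
x_t=\xi+\int_0^tb(x_s)ds+\int_0^t\sigma(x_s)dw_s+\int_0^t\int_Z\gamma(x_{s-},z)\tilde N(ds,dz),
\end{equation}
where $\xi$ is $\mathscr F_0$-measurable and $\gamma(x,\cdot)$ is $\nu$-integrable. We write
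$$
\bar b:=b-\int_Z\gamma(\cdot,z)\nu(dz),\qquad \sigma^{(0)}:=\bar b-\frac12\sum_{j=1}^mD\sigma^{(j)}\sigma^{(j)}.
$$
Fix a radius $r\ge1$. The assumptions concern only the ball $B_{r+2}$, and involve constants $L\ge r+2$, $\varsigma\ge1$ and $\mu\ge0$.

\begin{assumptionA}
The functions $\bar b$ and $\sigma$ are smooth, and
$$
\|D^k\bar b(x)\|\vee\|D^k\sigma^{(j)}(x)\|\le L^{k+1}(k!)^{\varsigma}
$$
for all $k\ge0$, $1\le j\le m$ and $x\in B_{r+2}$.
\end{assumptionA}

\begin{assumptionA}
One has $\nu(Z)\le L$ and $\int_Z|\gamma(x,z)-\gamma(\bar x,z)|^2\nu(dz)\le L|x-\bar x|^2$ for $x,\bar x\in B_{r+2}$.
\end{assumptionA}

\begin{assumptionA}
For $x,\bar x\in B_{r+2}$,
$$
2(x-\bar x)(b(x)-b(\bar x))+|\sigma(x)-\sigma(\bar x)|^2+\int_Z|\gamma(x,z)-\gamma(\bar x,z)|^2\nu(dz)\le\mu|x-\bar x|^2.
$$
\end{assumptionA}

\begin{remark}\label{rem:mu}
Assumption A-1 holds for polynomial, analytic and Gevrey coefficients. Assumption A-3 only names a constant, since A-1 and A-2 imply it with $\mu=6mL^4$.
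\end{remark}

An \emph{operation} is an arithmetic operation or comparison of real numbers, an evaluation of an elementary function, a draw from the uniform law on $[0,1]$ or from $\nu/\nu(Z)$, or an evaluation of one of $\sigma^{(0)},\dots,\sigma^{(m)},\gamma$ at a point. The value of $\xi$ is given. The scheme is defined in Section \ref{sec:scheme}. It depends on an integer $n$ and returns values $x^n_t$ on a uniform grid $\pi\subset[0,T]$ which contains $T$.

\begin{thm}\label{thm:main}
Let Assumptions A-1 to A-3 hold. There is a constant $K$, depending only on $\varsigma$, such that for every $n\ge K$ the scheme terminates after at most
$$
TL^K(dmn)^{K\log n}
$$
operations. It can be realized on an extension of the probability space in such a way that, for every $\varepsilon\in(0,1)$,
$$
P\Big(\max_{t\in\pi}|x_t-x^n_t|>\varepsilon\Big)\le P\Big(\sup_{t\le T}|x_t|>r\Big)+\varepsilon^{-2}TL^Ke^{\mu T}2^{-n}.
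$$
\end{thm}

The factor $e^{\mu T}$ is removed by adding a multiple of $\mu T$ to $n$. Thus neither a long horizon nor a lack of monotonicity makes the cost exponential.

\begin{thm}\label{thm:poly}
Let $L_0\ge2$. Suppose that the entries of $\bar b$ and $\sigma$ are polynomials of degree at most $\chi$ with coefficients bounded by $L_0$, that $|\xi|\le L_0$, and that A-2 holds on $\R^d$ with constant $L_0$. Suppose also that, for all $x$ and $z$,
$$
2x\bar b(x)+|\sigma(x)|^2\le L_0,\qquad|\sigma^*(x)x|^2\le L_0(1+|x|^2),\qquad|x+\gamma(x,z)|\le|x|+L_0.
$$
Then for every $\varepsilon\in(0,1/3)$ one can generate, with at most
$$
\exp\Big(K\log^2\big(dmL_0T\log(1/\varepsilon)\big)\Big)
$$
operations, a random variable $\hat x$ that admits a coupling with $E|x_T-\hat x|^2\le\varepsilon^2$. The constant $K$ depends only on $\chi$.
\end{thm}

\begin{remark}
Theorem \ref{thm:poly} covers forced and damped systems with an energy conserving quadratic term, such as the Lorenz 96 model and Galerkin truncations of the Navier--Stokes equations. The noise may be additive in any number of modes or of transport type, and bounded kicks may be added.
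\end{remark}

For the monotone equations of the taming literature, only polynomial moments may be available. In that case the scheme has infinite order in terms of cost.

\begin{thm}\label{thm:mono}
Consider a fixed equation for which A-1 to A-3 hold for every $r$, with $\varsigma$ and $\mu$ independent of $r$ and with $L$ polynomial in $r$. Suppose that $\sup_{t\le T}|x_t|$ has all moments. Then for every $q\ge1$ and $\delta>0$ one can generate, with $O(\varepsilon^{-\delta})$ operations, a random variable $\hat x$ that admits a coupling with $E|x_T-\hat x|^q\le\varepsilon^q$.
\end{thm}

The three theorems are proved in Section \ref{sec:rate}.

\begin{remark}
The coupling is used only in the analysis. By \cite{CC}, no such result is possible for a function of the Wiener increments on a grid. The exponents in the proof are large, and no claim of practical efficiency is made. We do not know whether $K\log n$ can be replaced by a constant, and jumps of infinite intensity are not treated.
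\end{remark}

\subsection{Preliminary Observations}

Put $\kappa:=dmn$. The letter $c$ denotes absolute constants and $K$ denotes constants depending only on $\varsigma$; both may change from line to line. We always assume that $n$ exceeds a sufficiently large constant $K$. An event is called \emph{negligible} if its probability is at most $e^{-\kappa^2/2}$. Since $\kappa\ge n$, for any given $c$ one has $e^{-\kappa^2/4}\le\kappa^{-cn}$ when $n$ is large.

Two facts about polynomials are used; see \cite{Riv}. Markov's inequality states that a polynomial $f$ of degree $l$ on an interval of length $u$ satisfies $\max|f'|\le2l^2u^{-1}\max|f|$. By duality it also holds for polynomials with values in a normed space. Further, the Lebesgue constant of interpolation at $l$ Chebyshev nodes is at most $1+\log l$. The next lemma is due to Carbery and Wright \cite{CW}. It passes from polynomials in finitely many Gaussian variables to their $\cL^2$-limits.

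\begin{lem}\label{lem:CW}
If $Y$ belongs to the sum of the Wiener chaoses of orders at most $l$, where $l\ge1$, then $P(|Y|\ge(cl)^{-l}\|Y\|_{\cL^2})\ge1/2$.
\end{lem}

The weight $|I|$ of a word $I=i_1\dots i_k$ in the letters $0,\dots,m$ is $k$ plus the number of zeros. There are at most $(m+1)^k$ words of weight $k$. Let $e_0,\dots,e_m$ be non-commuting variables and $e_I:=e_{i_1}\cdots e_{i_k}$. Let $\mathcal T$ be the algebra of real polynomials $A=\sum A^Ie_I$ in which words of weight greater than $n$ are discarded. Complexifications carry the subscript $\C$. For real $l\ge0$, the projection $\pi_l$ keeps the words of weight at most $l$. The dilation $\delta_\lambda$ multiplies $e_I$ by $\lambda^{|I|}$. We put $\langle F,A\rangle:=\sum F^IA^I$, denote the Euclidean norm of the coefficients by $|A|$, and set
$$
\|A\|_\rho:=\sum_I\rho^{-|I|}|A^I|,\qquad|A|_*:=\max_{1\le|I|\le n}|A^I|^{1/|I|}.
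$$
The norm $\|\cdot\|_\rho$ is submultiplicative and decreasing in $\rho$. Also $\|\delta_\lambda A\|_{\lambda\rho}=\|A\|_\rho$ for $\lambda>0$, and
\begin{equation}\label{eq:gain}
\|A-\pi_lA\|_{\lambda\rho}\le\lambda^{-l}\|A\|_\rho\qquad(\lambda\ge1).
\end{equation}

Let $\Lie\subset\mathcal T$ be the space of Lie polynomials whose coefficient at $e_0$ is zero. Exponentials of Lie polynomials are called group-like. They form a group, and conjugation by them preserves $\Lie$. The signature of a path $y=(y^0,\dots,y^m)$ is the solution of $dS_t=S_t\sum_je_j\circ dy^j_t$, $S_0=1$. Its coordinates are the iterated Stratonovich integrals, and its terminal value is written $S(y)$. For the Wiener process we put $w^0_t:=t$. The following facts can be found in \cite{Reu,LV}.
\begin{itemize}
\item Signatures are group-like, and they multiply when paths are concatenated.
\item For group-like $S$, the product $S^IS^J$ is a fixed linear combination of coordinates of weight $|I|+|J|$ (the shuffle identity), and $|S^{-1}|_*=|S|_*$.
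\item For group-like $S$ one has $SAS^{-1}=\sum_IS^I\ad_IA$, where $\ad_IA:=[e_{i_1},[\dots,[e_{i_k},A]\dots]]$.
\item $ES_t(w)=e^{t\mathcal A}$, where $\mathcal A:=e_0+\frac12\sum_{j=1}^me_j^2$.
\end{itemize}

Vector fields $V_0,\dots,V_m$ on $\R^d$ are identified with first order operators, and $V_I:=V_{i_1}\cdots V_{i_k}$. They are called \emph{normalized} if they are of class $C^{2n+1}$ and the identity map $\id$ of $\R^d$ satisfies
\begin{equation}\label{eq:B}
|V_I\id(x)|\vee\|DV_I\id(x)\|\le1\qquad(x\in\R^d,\ 1\le|I|\le2n).
\end{equation}
For a polynomial $A$ of weight at most $2n$, put $\ell_x(A):=\sum_IA^IV_I\id(x)\in\R^d$.

\begin{lem}\label{lem:taylor}
Let $t\le1$ and $\beta\ge1$. On $[0,t]$ let $dy^0=k^0ds$ and $dy^j=\alpha\,dw^j+k^jds$ for $j\ge1$, with deterministic step functions $\alpha\in\{0,1\}$, $|k^0|\le2$ and $|k^j|\le\beta t^{-1/2}$. Then, even if the $k^j$ are complex,
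$$
\|S^I(y)\|_{\cL^p}\le\big(c(\sqrt p+\beta)\sqrt t\big)^{|I|}\qquad(p\ge2).
$$
If $y$ is real, the $V_j$ are normalized and $cm\beta\sqrt t\le1$, then the solution of $dX=\sum_jV_j(X)\circ dy^j$, $X_0=x$, satisfies
$$
\|X_t-\ell_x(S(y))\|_{\cL^2}\le(cm\beta\sqrt t)^{n+1}.
$$
\end{lem}

\begin{proof}
Put $m_I:=\sup_{s\le t}\|S_s^I\|_{\cL^p}$ and write the integrals in It\^o form. Then $m_{I0}\le2tm_I$. For $j\ge1$, the Burkholder--Davis--Gundy inequality gives $m_{Ij}\le c(\sqrt p+\beta)\sqrt t\,m_I+tm_{I'}$, where the last term is present only if $I=I'j$. The first claim follows by induction.

For the second claim, expand $X_t$ by the chain rule, and stop expanding a term as soon as its weight exceeds $n$. The remainder consists of at most $2(m+1)^{n+1}$ iterated integrals with $n<|I|\le n+2$ and innermost integrand $V_I\id(X)$. This integrand, and the function $V_{iI}\id(X)$ in its It\^o correction, are bounded by $1$. The same induction therefore applies to them.
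\end{proof}

In particular, $E|S_t(w)|_*^p\le(m+2)^n(c\sqrt p)^p$ for $t\le1$. With $p=\kappa^2$ this gives
\begin{equation}\label{eq:gauge}
\big\||S_t(w)|_*\big\|_{\cL^{\kappa^2}}\le c\kappa,\qquad P(|S_t(w)|_*>\kappa^2)\le e^{-\kappa^2}.
\end{equation}

\section{Tamed Cubature Scheme}\label{sec:scheme}

The coefficients are tamed by a cut-off. Let $\vartheta=1$ on $(-\infty,0]$, let $\vartheta=0$ on $[1,\infty)$, and on $[0,1]$ let $\vartheta(u)$ be the multiple of $\int_u^1(s-s^2)^{2n+1}ds$ with $\vartheta(0)=1$. Then $\vartheta\in C^{2n+1}$, and $|\vartheta^{(k)}|\le(cn^2)^k$ by Markov's inequality. Put
$$
\tilde\sigma_j(x):=\vartheta\big(|x|^2-(r+1)^2\big)\sigma^{(j)}(x),\qquad j=0,\dots,m.
$$
Inside $B_{r+1}$, the tamed equation
\begin{equation}\label{eq:tamed}
dX=\sum_{j=0}^m\tilde\sigma_j(X)\circ dw^j
\end{equation}
coincides with \eqref{eq:sde} between jumps.

By A-1 and the product and chain rules, $\|D^k\tilde\sigma_j\|\le(L\kappa)^{K(k+1)}$ on $\R^d$ for $k\le2n+1$. If $I$ has $k\le2n$ letters, then $\tilde\sigma_I\id$ and its derivative are sums of at most $k!$ terms, each composed of $k$ such derivatives of total order at most $k$. Hence, with $\Lambda:=(L\kappa)^K$, the fields
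$$
V_0:=\Lambda^{-2}\tilde\sigma_0,\qquad V_j:=\Lambda^{-1}\tilde\sigma_j\quad(j\ge1)
$$
are normalized. Let $\cP_t$ be the transition semigroup of $dX=\sum_jV_j(X)\circ dw^j$. By scaling, the semigroup of \eqref{eq:tamed} is $\cP_{\Lambda^2t}$.

\subsection{Moment Matching}

We construct a polygonal path whose expected signature is that of $w$, up to a very small error. Put $\zeta:=\kappa^{-20}$. For each $j\ge1$ and each sign, take an independent Poisson process on $[0,1]$ of rate $\zeta^{-2}/2$. The path $\bar v$ moves at unit speed in coordinate $0$ between the points of these processes. At a point of type $(j,\pm)$ it traverses a segment of signed length $\pm\zeta$ in coordinate $j$. Thus
$$
ES(\bar v)=e^{\mathcal B},\qquad\mathcal B:=e_0+\zeta^{-2}\sum_{j=1}^m(\cosh(\zeta e_j)-1).
$$
Put $\tilde e_j:=\zeta^{-1}\sinh(\zeta e_j)$ and define the numbers $f_k$ by
$$
\tfrac12(\operatorname{arsinh}u)^2-\big(\sqrt{1+u^2}-1\big)=\sum_{k\ge4}f_ku^k.
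$$
The Taylor coefficients of both terms on the left are at most $1/2$ in modulus, so $|f_k|\le1$. One has
\begin{equation}\label{eq:diff}
\mathcal A-\mathcal B=\sum_{j=1}^m\sum_{k=4}^nf_k\zeta^{k-2}\tilde e_j^{\,k}.
\end{equation}
Let $\lambda_0,\dots,\lambda_n$ be the Chebyshev nodes of $[0,1]$, and let $\omega_i$ be the weights for which $f(0)=\sum_i\omega_if(\lambda_i)$ for all polynomials $f$ of degree at most $n$. Then $\lambda_i\ge(2n+2)^{-2}$ and $|\omega_i|\le n$.

A random weight $\Gamma$ is defined as follows. Independently of $\bar v$, draw $p\in\{1,\dots,n\}$ and $i\in\{0,\dots,n\}$ uniformly. Draw an ordered uniform sample $s_1<\dots<s_p$ from $[0,1]$, and for $a\le p$ draw $j_a\in\{1,\dots,m\}$ and $k_a\in\{4,\dots,n\}$ uniformly. Put $q:=\sum_ak_a$. If $q>n$, set $\Gamma:=0$. Otherwise, list the pairs $(s_a,j_a)$ in order, each $k_a$ times, and call the resulting list $(u_1,\iota_1),\dots,(u_q,\iota_q)$. For $\lambda\in(0,1]$ the intervals
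$$
\mathcal I_k(\lambda):=(1-\lambda)u_k+\lambda\Big[\frac{k-1}q,\frac kq\Big],\qquad k=1,\dots,q,
$$
lie in $[0,1]$, are in increasing order and have disjoint interiors. Let $\Delta_k$ be the increment of $\bar v^{\iota_k}$ over $\mathcal I_k(\lambda_i)$, and set
$$
\Gamma:=\frac{n(n+1)\omega_i}{p!}\prod_{a=1}^p\big(m(n-3)f_{k_a}\zeta^{k_a-2}\big)\prod_{k=1}^q\frac{q\Delta_k}{\lambda_i}.
$$

A trial consists in generating $(\bar v,\Gamma)$. It is rejected if $\bar v$ has more than $\kappa^{41}$ Poisson points, in which case the generation is abandoned at once, or if $|\Gamma|>1$. Otherwise it is accepted with probability $(1+\Gamma)/2$. Let $v$ be the path of the first accepted trial. If $\kappa^3$ trials are rejected, let $v$ be the path without Poisson points. Generating $v$ takes at most $\kappa^c$ operations. It has at most $\kappa^{42}$ segments, and its coordinates $j\ge1$ have total variation at most $\kappa^{21}$. In particular $|S(v)|_*\le\kappa^{21}$.

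\begin{lem}\label{lem:cub}
Let $F\in\mathcal T$ satisfy $|\langle F,S\rangle|\le(1+|S|_*)^n$ for all group-like $S$ with $S^0=1$. Then
$$
|E\langle F,S(v)\rangle-E\langle F,S_1(w)\rangle|\le e^{-\kappa^2/4}.
$$
\end{lem}

\begin{proof}
For letters $\iota_1,\dots,\iota_q\ge1$ and times $u_1\le\dots\le u_q$, put
$$
\Psi_\iota(u):=e^{u_1\mathcal B}\tilde e_{\iota_1}e^{(u_2-u_1)\mathcal B}\cdots\tilde e_{\iota_q}e^{(1-u_q)\mathcal B}\in\mathcal T.
$$
This is a polynomial in $u$ of degree at most $n$, and it vanishes if $q>n$. Condition on all the variables in the definition of $\Gamma$ except $\bar v$. The multivariate Mecke formula \cite{LP} expresses the mean of a sum over distinct Poisson points as an integral, against the intensity, in which these points are added to the configuration. Since $\sum_\pm\frac12\zeta^{-2}(\pm\zeta)e^{\pm\zeta e_j}=\tilde e_j$, it shows that the conditional mean of $S(\bar v)\prod_k(q\Delta_k/\lambda_i)$ is the average of $\Psi_\iota$ over the box $\prod_k\mathcal I_k(\lambda_i)$.

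The average of $\Psi_\iota$ over $\prod_k\mathcal I_k(\lambda)$ is a polynomial in $\lambda$ of degree at most $n$, with value $\Psi_\iota(u)$ at $\lambda=0$. Averaging over $i$ therefore produces $\Psi_\iota(u)$. On averaging over the other variables and using \eqref{eq:diff}, one obtains
$$
E[\Gamma S(\bar v)]=\sum_{p\ge1}\int_{0<s_1<\dots<s_p<1}e^{s_1\mathcal B}(\mathcal A-\mathcal B)e^{(s_2-s_1)\mathcal B}\cdots(\mathcal A-\mathcal B)e^{(1-s_p)\mathcal B}ds=e^{\mathcal A}-e^{\mathcal B}
$$
by Duhamel's formula. Hence
\begin{equation}\label{eq:exact}
E[(1+\Gamma)S(\bar v)]=ES_1(w),\qquad E\Gamma=0.
\end{equation}

Conditionally, the $\Delta_k$ are independent and $Ee^{\pm\Delta_k}\le e$, so their $\cL^{\kappa^2}$-norms are at most $c\kappa^2$. Also $q/\lambda_i\le\kappa^4$, $\prod_a\zeta^{k_a-2}\le\zeta^{q/2}$ and $q\ge4p\ge4$. It follows that
$$
\|\Gamma\|_{\cL^{\kappa^2}}\le\max_{q\ge4}(\kappa^8\zeta^{1/2})^q\le\kappa^{-8}.
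$$
The number of Poisson points has mean $m\kappa^{40}\le\kappa^{41}/n$. Thus, with probability at least $1-e^{-\kappa^2}$, it is at most $\kappa^{41}$ and $|\Gamma|\le1$. Further, $|S(\bar v)|_*$ is at most $1$ plus $\zeta$ times this number, so $\|\langle F,S(\bar v)\rangle\|_{\cL^4}\le\kappa^{cn}$.

By H\"older's inequality, removing the exceptional event changes $E[(1+\Gamma)\langle F,S(\bar v)\rangle]$ and $E[1+\Gamma]$ by at most $\kappa^{cn}e^{-\kappa^2/2}$. The ratio of the two restricted expectations is the mean of $\langle F,S\rangle$ for an accepted path. A trial is accepted with probability at least $1/3$, so all trials fail with probability at most $(2/3)^{\kappa^3}$. Together with \eqref{eq:exact}, this proves the lemma.
\end{proof}

\subsection{Definition of the Scheme}

Let $c_0\ge50$ be an absolute constant, to be fixed in Lemma \ref{lem:step}, and put $\theta:=\kappa^{-c_0\log n}$. For a path $y$ and $h>0$, let $y_h$ be obtained by multiplying $y^0$ by $h$ and the other coordinates by $\sqrt h$. Thus $S(y_h)=\delta_{\sqrt h}S(y)$.

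\medskip\noindent\emph{Steps.} A step of size $h\le\kappa^{-c_0}$ draws a fresh copy of $v$ and solves $dX=\sum_jV_j(X)dv_h^j$ from the current point. This amounts to following at most $\kappa^{42}$ flows of the fields $\pm V_j$, each for a time $u\le\kappa^{-10}$. Each flow is computed by $n$ Picard iterations, starting from the constant path, with the integrand replaced by its interpolant at $n-1$ Chebyshev nodes.

This iteration is a contraction with factor at most $nu$. By \eqref{eq:B}, the $n$th time derivative of the exact flow is bounded by $1$, so its velocity is interpolated with error at most $u^{n-1}$. Each flow is therefore computed with error at most $\kappa^{-8n}$. The flow times add up to at most $1$ and the fields are $1$-Lipschitz, so the numerical error of the whole step is at most $\kappa^{-4n}$. A step takes at most $\kappa^c$ operations. Its transition kernel is denoted by $\mathcal Q_h$.

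\medskip\noindent\emph{Blocks.} A block of length $t\le\kappa^{-c_0}$ consists of $k_*:=\lceil8n\theta^{-1}\log\kappa\rceil$ consecutive steps, of sizes
$$
h_k:=\theta(1-\theta)^{k-1}t,\qquad k=1,\dots,k_*.
$$

\medskip\noindent\emph{Jumps.} Let $\pi$ divide $[0,T]$ into $\lceil T\Lambda^2\kappa^{c_0}\rceil$ equal intervals. Generate the atoms of $N$ in $[0,T]\times Z$. If their number exceeds $2LT+n$, stop and return zeros. Otherwise let $0=t_0<t_1<\dots$ be the points of $\pi$ together with the jump times, and put $x^n_0:=\xi$. Let $u_k$ be the output of a block of length $\Lambda^2(t_k-t_{k-1})$ started at $x^n_{t_{k-1}}$, and set
\begin{equation}\label{eq:scheme}
x^n_{t_k}:=u_k+\int_Z\gamma(u_k,z)N(\{t_k\},dz).
\end{equation}

The number of blocks is at most a deterministic integer $\bar k\le T(L\kappa)^K$, and $k_*\le\kappa^{c\log n}$. This gives the bound on the number of operations in Theorem \ref{thm:main}.

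\section{Smoothing Estimates}\label{sec:smooth}

Divide $[0,1]$ into $\kappa^7$ equal cells. An index $i\in\{1,\dots,M\}$, where $M:=m\kappa^7\le\kappa^8$, stands for a cell together with a coordinate $j\ge1$. Let $\phi_i$ be the path whose derivative is $\kappa^{7/2}$ in that coordinate on that cell, and zero otherwise. Then
$$
w=\bar w+\sum_{i=1}^MG_i\phi_i,
$$
where $G$ is a standard Gaussian vector and $\bar w$ is an independent concatenation of Brownian bridges. For fixed $\bar w$, the signature $S=S(G)$ of this path is a polynomial in $G$, and $S^I$ has degree at most $|I|$. It remains group-like for complex $G$, with $S^0=1$. Derivatives $\partial_i$ and $\partial^\alpha$ refer to $G$. By variation of constants,
\begin{equation}\label{eq:C}
C_i:=(\partial_iS)S^{-1}=\kappa^{7/2}\int_{\text{cell}}S_te_jS_t^{-1}dt\in\Lie.
\end{equation}

\begin{lem}\label{lem:major}
There are $\rho=\kappa^c$ and a nonnegative polynomial $\Phi(G)$, depending on $\bar w$, such that $|\partial_i\Phi|\le2\Phi$ and $P(\Phi>1)\le e^{-\kappa^2}$. On $\{\Phi\le2\}$ one has $\|S-1\|_\rho\le1/2$, $\|C_i\|_\rho+\|\partial_kC_i\|_\rho\le c$ and
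$$
\Big\|S(G+g)S(G)^{-1}-1-\sum_ig_iC_i\Big\|_\rho\le c|g|_1^2
$$
for all $g\in\C^M$ with $|g|_1:=\sum_i|g_i|\le1$.
\end{lem}

\begin{proof}
By Cauchy's formula on the torus $\{|g_i|=1,\ i\le M\}$ and Lemma \ref{lem:taylor}, the $\cL^{2\kappa^2}$-norm of $\partial^\alpha S^I$ is at most $\kappa^{c|I|}$. For each $I$, at most $(M+1)^{|I|}$ of these derivatives are nonzero. Hence, for a large absolute constant $c_1$,
$$
\Phi:=\sum_{1\le|I|\le n}\sum_\alpha\kappa^{-2c_1|I|}|\partial^\alpha S^I|^2
$$
has $\cL^{\kappa^2}$-norm at most $1/e$, which gives the probability bound. The Cauchy--Schwarz inequality gives $|\partial_i\Phi|\le2\Phi$.

If $\Phi\le2$ and $|g|_1\le1$, Taylor's formula yields $|S^I(G+g)|\le4\kappa^{c_1|I|}$. Thus $\|S(G+g)-1\|_\rho\le1/2$ for $\rho:=\kappa^{c_1+2}$. The other bounds follow from Cauchy's estimates and $\|S^{-1}\|_\rho\le2$.
\end{proof}

From now on, $\rho$ denotes this number.

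\subsection{Non-degeneracy of Iterated Integrals}

In the following lemma, the signature is not truncated.

\begin{lem}\label{lem:L2}
Let $F$ be a polynomial of weight at most $l$, where $l\ge1$ is an integer. Then
$$
\max_I|F^I|\le(cml^4)^l\max_{t\le1}\|\langle F,S_t(w)\rangle\|_{\cL^2}.
$$
If $l\le n+1$, the maximum may be restricted to multiples $t$ of $\kappa^{-3}$.
\end{lem}

\begin{proof}
Put $(\mathsf d_iF)^I:=F^{Ii}$ and $\mathsf g:=\mathsf d_0+\frac12\sum_{j\ge1}\mathsf d_j^2$. Then
$$
d\langle F,S_t\rangle=\langle\mathsf gF,S_t\rangle dt+\sum_{j\ge1}\langle\mathsf d_jF,S_t\rangle dw^j_t.
$$
Write $[F]_u:=\max_{t\le u}\|\langle F,S_t\rangle\|_{\cL^2}$ and $\tau:=1/(2l)$, and let $1/2+\tau\le u\le1$. For $t\le u-\tau$, the map
$$
s\mapsto E[\langle F,S_{t+s}\rangle\mid\mathscr F_t]=\langle e^{s\mathsf g}F,S_t\rangle
$$
is an $\cL^2$-valued polynomial of degree at most $l$, bounded by $[F]_u$ on $[0,\tau]$. By Markov's inequality, $[\mathsf gF]_{u-\tau}\le4l^3[F]_u$. It\^o's isometry now gives
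$$
\int_0^{u-\tau}E\langle\mathsf d_jF,S_t\rangle^2dt\le cl^6[F]_u^2.
$$
By the shuffle identity and $ES_t=e^{t\mathcal A}$, the integrand is a nonnegative polynomial in $t$ of degree at most $l$. By Markov's inequality it exceeds half of its maximum on an interval of length $1/(cl^2)$. Therefore
$$
[\mathsf d_jF]_{u-\tau}\le cl^4[F]_u\qquad(j\ge1).
$$
Since $\mathsf d_0=\mathsf g-\frac12\sum_j\mathsf d_j^2$, also $[\mathsf d_0F]_{u-2\tau}\le(cml^4)^2[F]_u$ when $u-2\tau\ge1/2$. The coefficient $F^I$ is the value of $\langle\mathsf d_{i_1}\cdots\mathsf d_{i_k}F,S_t\rangle$ at $t=0$, and $|I|\tau\le1/2$. Iterating from $u=1$ proves the first claim.

The second claim follows from Markov's inequality for the polynomial $E\langle F,S_t\rangle^2$, because $\kappa^3\ge4l^2$.
\end{proof}

The next lemma bounds a Malliavin matrix from below on an arbitrary subspace of dimension at most $d$. It is essential that the exponent in the bound is linear in $l$.

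\begin{lem}\label{lem:mall}
Let $l\in[1,n]$, and let $\mathcal E\subset\pi_l\Lie$ be a deterministic subspace of dimension at most $d$. Then, with probability at least $1-\kappa^5e^{-\kappa^2}$,
$$
\sum_{i=1}^M\langle F,C_i\rangle^2\ge\kappa^{-cl}|F|^2\qquad\text{for all }F\in\mathcal E.
$$
\end{lem}

\begin{proof}
We may assume that $l$ is an integer. First fix $F\in\pi_l\Lie$ with $|F|=1$. The linear map
$$
\mathsf r(A):=\sum_I\sum_{j\ge1}A^{Ij}\ad_Ie_j
$$
satisfies $\mathsf r([A,A'])=[A,\mathsf rA']+[\mathsf rA,A']$ on Lie polynomials, and $\mathsf re_0=0$, $\mathsf re_j=e_j$ for $j\ge1$. On Lie polynomials it thus agrees with the derivation that multiplies each word by its number of nonzero letters; this is a variant of Dynkin's lemma. Every word occurring in $F$ has a nonzero letter, so $\langle F,\mathsf rF\rangle\ge1$. Hence there is $j\ge1$ such that the coefficients $Q^I:=\langle F,\ad_Ie_j\rangle$ satisfy $\max_I|Q^I|\ge(m+2)^{-l}$. The polynomial $Q$ has weight at most $l-1$, and
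$$
\langle F,S_te_jS_t^{-1}\rangle=\langle Q,S_t\rangle.
$$

Let $s<1$ be a multiple of $\kappa^{-4}$, and put $S'_t:=S_s^{-1}S_{s+t}$. Then
$$
Y_t:=\int_s^{s+t}\langle Q,S_u\rangle du=\sum_JQ_s^J\,(S'_t)^{J0},\qquad Q_s^J:=\sum_IS_s^IQ^{IJ}.
$$
Conversely, $Q^J=\sum_I(S_s^{-1})^IQ_s^{IJ}$. So $\max_J|Q^J_s|\ge\kappa^{-cl}$ on the event $\{|S_s|_*\le\kappa^2\}\in\mathscr F_s$.

On this event, apply Lemma \ref{lem:L2} conditionally on $\mathscr F_s$, after scaling $[0,\kappa^{-4}]$ to $[0,1]$. It gives an $\mathscr F_s$-measurable multiple $t\le\kappa^{-4}$ of $\kappa^{-7}$ for which the conditional $\cL^2$-norm of $Y_t$ is at least $\kappa^{-cl}$. By Lemma \ref{lem:CW}, $|Y_t|\ge\kappa^{-c_2l}$ with conditional probability at least $1/2$, for an absolute constant $c_2$. By \eqref{eq:C} and the Cauchy--Schwarz inequality, $Y_t^2\le\sum_i\langle F,C_i\rangle^2$.

There are $\kappa^4$ values of $s$. Let $\Omega_0$ be the event that $\Phi\le1$ and that $|S_s|_*\le\kappa^2$ for all of them. Successive conditioning shows that
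$$
P\Big(\Omega_0\cap\Big\{\sum_i\langle F,C_i\rangle^2<\kappa^{-2c_2l}\Big\}\Big)\le2^{-\kappa^4}.
$$

On $\Omega_0$, the linear map $F\mapsto(\langle F,C_i\rangle)_{i\le M}$ on $\pi_l\Lie$ has norm at most $\kappa^{cl}$, by Lemma \ref{lem:major}. It is therefore enough to have the lower bound on a $\kappa^{-cl}$-net of the unit sphere of $\mathcal E$, with $c$ large. There is such a net with at most $(3\kappa^{cl})^d\le e^{\kappa^3}$ points. A union bound, \eqref{eq:gauge} and Lemma \ref{lem:major} finish the proof.
\end{proof}

\subsection{A Newton Iteration on Wiener Space}

A shift of the noise turns a small perturbation $e^A$ in front of the signature into a much smaller one behind it. This holds up to a factor from a prescribed subspace, and at the price of a larger scale in the norm.

\begin{lem}\label{lem:newton}
There are absolute constants $a,a'\ge5$ with the following property. Let $l\in[1,n]$ and $\eta:=\kappa^{-al}$, and let $\mathfrak j\subset\Lie$ be a subspace of codimension at most $d$. Then there is an event $\Omega'$ with negligible complement and, for $A\in\Lie_\C$ with $\|A\|_\rho<\eta$, there are random elements
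$$
g\in\C^M,\qquad U\in\mathfrak j_\C,\qquad A'\in\Lie_\C,\qquad\Theta\in\C.
$$
They are holomorphic in $A$, real for real $A$, and satisfy the following.
\begin{itemize}
\item[(i)] One has $|\Theta-1|\le1/\kappa$ everywhere. If $A$ is real and $f$ is bounded and measurable, then
$$E[f(\bar w,G+g)\Theta]=Ef(\bar w,G).$$
\item[(ii)] Off $\Omega'$ one has $A'=0$. On $\Omega'$ one has $\|S-1\|_\rho\le1/2$ and
$$
e^AS(G+g)=e^US(G)e^{A'},\qquad\|U\|_\rho\le1/\kappa,\qquad\|A'\|_{\kappa^{a'}\rho}<\eta^{3/2}.
$$
\end{itemize}
All these objects depend measurably on $\mathfrak j$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the orthogonal complement of $\mathfrak j\cap\pi_l\Lie$ in $\pi_l\Lie$, so that $\dim\mathcal E\le d$. Let $\Pi$ be the orthogonal projection of $\Lie$ onto $\mathcal E$. Define $\mathcal C:\R^M\to\mathcal E$ by $\mathcal Cg:=\Pi\sum_ig_iC_i$, and put $\mathcal M:=\mathcal C\mathcal C^*$. By Lemmas \ref{lem:major} and \ref{lem:mall}, there is an absolute constant $c_3$ such that
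$$
\Omega':=\{\Phi\le1,\ |G|^2\le\kappa^{10},\ \operatorname{tr}\mathcal M^{-1}\le\kappa^{c_3l}\}
$$
has negligible complement. Here the trace is infinite if $\mathcal M$ is singular. Put
$$
g:=-\vartheta(\Phi-1)\,\vartheta(\kappa^{-10}|G|^2-1)\,\vartheta(\kappa^{-c_3l}\operatorname{tr}\mathcal M^{-1}-1)\;\mathcal C^*\mathcal M^{-1}\Pi A,
$$
with $g:=0$ where one of the three cut-offs vanishes or if $\mathcal E=\{0\}$. Then $g$ is linear in $A$ and continuously differentiable in $G\in\R^M$.

On $\pi_l\mathcal T$, the norms $|\cdot|$ and $\|\cdot\|_\rho$ differ by a factor of at most $\kappa^{cl}$. Where the cut-offs do not vanish, Lemma \ref{lem:major} applies and $\|\mathcal M^{-1}\|\le2\kappa^{c_3l}$. Hence, everywhere,
\begin{equation}\label{eq:g}
|g|_1+\|\nabla_Gg\|+|G|\,|g|\le\kappa^{cl}\eta.
\end{equation}
Here and below, $c$ does not depend on $a$ or $a'$. Define
$$
\Theta:=\det(1+\nabla_Gg)\exp\Big(-\sum_iG_ig_i-\frac12\sum_ig_i^2\Big).
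$$
If $a$ is large, \eqref{eq:g} gives $|\Theta-1|\le1/\kappa$. For real $A$ and fixed $\bar w$, the map $G\mapsto G+g$ is the identity plus a contraction, and thus a diffeomorphism of $\R^M$. The change of variables formula yields (i).

Off $\Omega'$, put $U:=0$ and $A':=0$. On $\Omega'$, put $Y:=A+\sum_ig_iC_i$ and $U:=\pi_lY$. There the cut-offs equal $1$, so $\Pi U=\Pi Y=0$, which means that $U\in\mathfrak j_\C$. By \eqref{eq:g} and \eqref{eq:gain},
$$
\|U\|_\rho\le\|Y\|_\rho\le\kappa^{cl}\eta,\qquad\|Y-U\|_{\kappa^{a'}\rho}\le\kappa^{(c-a')l}\eta.
$$
The element $S(G)^{-1}e^{-U}e^AS(G+g)$ is group-like, with zero coefficient at $e_0$. Let $A'\in\Lie_\C$ be its logarithm; it is a polynomial in $A$. By Lemma \ref{lem:major},
$$
\big\|e^{-U}e^AS(G+g)S(G)^{-1}-1-(Y-U)\big\|_\rho\le\kappa^{cl}\eta^2.
$$
Conjugating by $S(G)$ and taking the logarithm, one obtains
$$
\|A'\|_{\kappa^{a'}\rho}\le\kappa^{(c-a')l}\eta+\kappa^{cl}\eta^2.
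$$
This is less than $\eta^{3/2}$ if first $a$ and then $a'$ is chosen large enough. All objects are explicit functions of $\Pi$, which gives the measurability.
\end{proof}

We now iterate Lemma \ref{lem:newton}. Let $j_*\le c\log n$ be the least integer with $(3/2)^{j_*}>n$. Given $t>0$, split $[0,t]$ into $j_*$ consecutive windows of lengths $\tau_j=\kappa^{2a'(j-1)}\tau_1$, and put
$$
l_j:=(3/2)^{j-1},\qquad\rho_j:=\kappa^{a'(j-1)}\rho\sqrt{\tau_1},\qquad j=1,\dots,j_*+1.
$$
The quasi-polynomial factor in Theorem \ref{thm:main} comes from the ratio of the first window to the whole interval,
\begin{equation}\label{eq:ratio}
\rho_1^2\ge\tau_1\ge\kappa^{-c\log n}t.
\end{equation}

\begin{lem}\label{lem:holo}
There is an absolute constant $c_4$ with the following property. Let the fields $V_j$ be normalized, and let $t\le\kappa^{-c_4}$, $0\le h\le\tau_1$ and $x\in\R^d$. Let $f:\R^d\to[-1,1]$ be $1$-Lipschitz. Then there is a holomorphic function $H$ on the ball $\{A\in\Lie_\C:\|A\|_{\rho_1}<\kappa^{-a}\}$ such that $|H|\le2$ and, for real $A$ in this ball, $H(A)$ is real and
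$$
\big|Ef\big(\ell_x(e^{he_0}e^AS_t(w))\big)-H(A)\big|\le\kappa^{-4n}.
$$
\end{lem}

\begin{proof}
Choose $c_4$ so that $\rho_{j_*+1}\le\rho_*:=\kappa^{-5}$. The subspace $\mathfrak i:=\{U\in\Lie:\ell_x(U)=0\}$ has codimension at most $d$. Let $S_{(j)}$ be the signature of $w$ on the $j$th window, and put
$$
R_1:=e^{he_0},\qquad R_{j+1}:=R_jS_{(j)},\qquad R:=R_{j_*+1}=e^{he_0}S_t(w).
$$

Put $A_1:=A$. For $j=1,\dots,j_*$, condition on the windows before the $j$th and scale the $j$th window to unit length. Apply Lemma \ref{lem:newton}, with $l=l_j$, to the images under $\delta_{1/\sqrt{\tau_j}}$ of $A_j$ and of the subspace $R_j^{-1}\mathfrak iR_j$. Scaling back, one obtains an event $\Omega_j$, a weight $\Theta_j$, the signature $\tilde S_{(j)}$ of the shifted window, and elements $U_j$ and $A_{j+1}$. The bound $\|A_j\|_{\rho_j}<\kappa^{-al_j}$ holds everywhere by induction, so the lemma applies at each stage.

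The events $\Omega_j$ do not depend on $A$. Hence $\Theta:=\prod_j\Theta_j$ is holomorphic in $A$, and $|\Theta|\le2$. Define
$$
H(A):=E\big[f(\ell_x(R))\Theta\big].
$$

Let $A$ be real. The shift and the weight of a window depend only on that window and the earlier ones. Applying Lemma \ref{lem:newton}(i) to the windows one at a time, starting from the last, gives
\begin{equation}\label{eq:change}
Ef\big(\ell_x(e^{he_0}e^AS_t(w))\big)=E\big[f(\ell_x(\tilde R))\Theta\big],\qquad\tilde R:=e^{he_0}e^A\tilde S_{(1)}\cdots\tilde S_{(j_*)}.
\end{equation}

It remains to compare $\ell_x(\tilde R)$ with $\ell_x(R)$ on $\bigcap_j\Omega_j$. Put $\hat U_j:=R_jU_jR_j^{-1}\in\mathfrak i$. By Lemma \ref{lem:newton}(ii), $R_je^{A_j}\tilde S_{(j)}=e^{\hat U_j}R_{j+1}e^{A_{j+1}}$, and therefore
$$
\tilde R=e^{\hat U_1}\cdots e^{\hat U_{j_*}}Re^{A_{j_*+1}}.
$$
In the norm $\|\cdot\|_{\rho_*}$, the elements $R_1-1$, $S_{(j)}-1$ and $U_j$ have size at most $1/\kappa$. Since $j_*\le c\log\kappa$, it follows that $\|R_j^{\pm1}\|_{\rho_*}\le2$ and $\|\hat U_j\|_{\rho_*}\le4/\kappa$. Removing the factors $e^{\hat U_j}$ one by one from the left gives
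$$
\tilde R-R=\sum_j\hat U_jY_j+R(e^{A_{j_*+1}}-1)
$$
with $Y_j\in\mathcal T$ and $\|Y_j\|_{\rho_*}\le c$. The last term has no constant part and has norm at most $c\kappa^{-an}$, because $l_{j_*+1}>n$. By \eqref{eq:B}, its image under $\ell_x$ has size at most $c\kappa^{-5n}$.

As $\hat U_j$ is a Lie polynomial, the operator $\sum_I\hat U_j^IV_I$ is a vector field. It vanishes at $x$, since $\hat U_j\in\mathfrak i$. Hence $\ell_x$ annihilates the \emph{untruncated} product of $\hat U_j$ and $Y_j$, which has weight at most $2n$. The product in $\mathcal T$ differs from it only by words of weight greater than $n$. By \eqref{eq:B},
$$
|\ell_x(\hat U_jY_j)|\le\rho_*^{n+1}\|\hat U_j\|_{\rho_*}\|Y_j\|_{\rho_*}\le\kappa^{-5n}.
$$
Thus $|\ell_x(\tilde R)-\ell_x(R)|\le cj_*\kappa^{-5n}$ outside $j_*$ negligible events. The claim now follows from \eqref{eq:change}.
\end{proof}

\section{Rate of Convergence}\label{sec:rate}

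\begin{lem}\label{lem:step}
If $c_0$ is large enough, then for $t\le\kappa^{-c_0}$, $h\le2\theta t$ and every $1$-Lipschitz function $f:\R^d\to[-1,1]$,
$$
\sup_x|\mathcal Q_h\cP_tf(x)-\cP_h\cP_tf(x)|\le\kappa^{-3n}.
$$
\end{lem}

\begin{proof}
Fix $x$. By \eqref{eq:ratio}, $h\le\tau_1$ if $c_0$ is large. Let $H$ be given by Lemma \ref{lem:holo}, and put $r_0:=\kappa^{-a-2}\rho_1$. The set $\{A\in\Lie_\C:|A|_*\le r_0\}$ lies in the domain of $H$. Write $H(\delta_\lambda A)=\sum_{l\ge0}\lambda^lH_l(A)$, so that $H_l$ is a polynomial, homogeneous of weight $l$. Cauchy's estimate and homogeneity give
\begin{equation}\label{eq:Hl}
|H_l(A)|\le2(|A|_*/r_0)^l\qquad\text{for all }A\in\Lie.
\end{equation}

For a group-like $S$ with $S^0=1$, define $A(S)\in\Lie$ by $\delta_{\sqrt h}S=e^{he_0}e^{A(S)}$. A word of weight $k$ can be cut into subwords in at most $2^k$ ways. The series for the logarithm therefore shows that
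$$
|A(S)|_*\le c\sqrt h\,(1+|S|_*)\le\kappa^{-30}r_0(1+|S|_*),
$$
where the second inequality follows from \eqref{eq:ratio} if $c_0$ is large. The function $\sum_{l\le n}H_l(A(S))$ is a polynomial of weight at most $n$ in the coordinates of $S$. By the shuffle identity it equals $\langle F,S\rangle$ for some $F\in\mathcal T$. By \eqref{eq:Hl}, one always has $|\langle F,S\rangle|\le4(1+|S|_*)^n$, and
\begin{equation}\label{eq:HF}
|H(A(S))-\langle F,S\rangle|\le\kappa^{-4n}\qquad\text{if }|S|_*\le\kappa^{21}.
\end{equation}

Let $y$ be either $v$ or a Wiener path on $[0,1]$, independent of $w$. Let $X(y_h)$ be the terminal value of the exact solution driven by $y_h$ and started at $x$. We apply Lemma \ref{lem:taylor} to the concatenation of $y_h$ with $w|_{[0,t]}$. If $y=v$, we condition on $v$ and parametrize $v_h$ over an interval of length $t$, so that $\beta=\kappa^{22}$ is admissible. For large $c_0$, one obtains
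$$
\big|E\cP_tf(X(y_h))-Ef\big(\ell_x(e^{he_0}e^{A(S(y))}S_t(w))\big)\big|\le\kappa^{-4n}.
$$
The bound $|S(y)|_*\le\kappa^{21}$ always holds for $v$. For the Wiener path it fails only on a negligible event. By \eqref{eq:gauge}, this event contributes at most $\kappa^{cn}e^{-\kappa^2/2}$ to $E|\langle F,S(y)\rangle|$. Lemma \ref{lem:holo} and \eqref{eq:HF} thus give, in both cases,
$$
|E\cP_tf(X(y_h))-E\langle F,S(y)\rangle|\le c\kappa^{-4n}.
$$
By Lemma \ref{lem:cub}, the two values of $E\langle F,S(y)\rangle$ differ by at most $4e^{-\kappa^2/4}$.

Finally, by \eqref{eq:B}, It\^o's formula and Gronwall's lemma, $\cP_tf$ has Lipschitz constant at most $e^{(m+1)t}\le2$. The numerical error of the step therefore contributes at most $2\kappa^{-4n}$.
\end{proof}

\begin{lem}\label{lem:block}
Let $t\le\kappa^{-c_0}$ and $x\in\R^d$. The output $u$ of a block of length $t$ started at $x$ can be coupled with a random variable $X$ of law $\cP_t(x,\cdot)$ in such a way that
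$$
E(|u-X|\wedge1)\le\kappa^{-n}.
$$
The coupling can be chosen to depend measurably on $(x,t)$.
\end{lem}

\begin{proof}
Put $s_k:=(1-\theta)^kt$. Then $h_k=s_{k-1}-s_k\le2\theta s_k$ and $s_{k_*}\le\kappa^{-8n}$. For $f$ as in Lemma \ref{lem:step},
$$
\mathcal Q_{h_1}\cdots\mathcal Q_{h_{k_*}}f-\cP_tf=\sum_{k=1}^{k_*}\mathcal Q_{h_1}\cdots\mathcal Q_{h_{k-1}}(\mathcal Q_{h_k}-\cP_{h_k})\cP_{s_k}f+\mathcal Q_{h_1}\cdots\mathcal Q_{h_{k_*}}(f-\cP_{s_{k_*}}f).
$$
The right-hand side is bounded by $k_*\kappa^{-3n}+cm\kappa^{-4n}\le\kappa^{-n}$, since $k_*\le\kappa^{c\log n}$. By the Kantorovich--Rubinstein duality for the metric $|x-\bar x|\wedge1$, an optimal coupling has the stated property. Optimal couplings of measurable families of laws can be selected measurably \cite[Corollary 5.22]{Vil}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The operations were counted in Section \ref{sec:scheme}. For the error bound, run the scheme with the same $\xi$ and $N$ as in \eqref{eq:sde}. The number of atoms exceeds $2LT+n$ with probability at most $e^{-n}$, and that event is added to the error probability. The construction below ignores this stopping rule.

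Put $\eta:=\kappa^{-n/4}$. On $[t_{k-1},t_k)$, let $y$ solve \eqref{eq:tamed}, driven by $w$ and started at $x^n_{t_{k-1}}$. By Lemma \ref{lem:block} and disintegration, $u_k$ can be defined as a measurable function of $x^n_{t_{k-1}}$, $t_k-t_{k-1}$, $y_{t_k-}$ and a new independent uniform variable, in such a way that it has the conditional law prescribed by the scheme and
$$
E(|u_k-y_{t_k-}|\wedge1)\le\eta^4.
$$
Define $y_{t_k}:=x^n_{t_k}$ by \eqref{eq:scheme}. Since $w$, $N$ and $\xi$ are independent, $x^n$ has the law of the scheme. We add the uniform variables to $\mathscr F_0$, so that $y$ is adapted. While it stays in $B_{r+1}$, the process $y$ solves \eqref{eq:sde}, apart from the additional increments
$$
\Delta_k:=u_k-y_{t_k-}+\int_Z\big(\gamma(u_k,z)-\gamma(y_{t_k-},z)\big)N(\{t_k\},dz)
$$
at the times $t_k$.

Call $t_k$ bad if $|y_{t_k-}|\le r+1$ and $|\Delta_k|>\eta$. For each $k$, $P(|u_k-y_{t_k-}|>\eta^2)\le\eta^2$. Given the jump times, the mark of a jump at $t_k$ is independent of $(u_k,y_{t_k-})$ and has law $\nu/\nu(Z)$. So if $|u_k-y_{t_k-}|\le\eta^2$, then $t_k$ can be bad only if it is a jump time, and by A-2 it is then bad with conditional probability at most $4L\eta^2/\nu(Z)$. Hence one of $t_1,\dots,t_{\bar k}$ is bad with probability at most $(\bar k+4LT)\eta^2$.

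Let $\tau$ be the infimum of the times $t$ at which $|x_t|>r$, or $|x_t-y_t|>\varepsilon$, or $t$ is bad, or $t\in\{t_{\bar k},T\}$. If $\tau$ is bad, omit the additional increment at $\tau$ from $y$. Before $\tau$ both processes lie in $B_{r+1}$, and all the remaining additional increments up to $\tau$ have size at most $\eta$. Let $k(t)$ be the number of points $t_k$ in $(0,t]$. Note that $|e+\Delta|^2\le(1+\eta)|e|^2+2\eta$ when $|\Delta|\le\eta$. It\^o's formula and A-3 then show that
$$
e^{-\mu t}(1+\eta)^{-k(t)}|x_t-y_t|^2-2\eta k(t),
$$
stopped at $\tau$, is a local supermartingale. It starts at $0$ and is bounded below by $-2\eta\bar k$, so it is a supermartingale. Therefore
$$
P(|x_\tau-y_\tau|\ge\varepsilon)\le2\varepsilon^{-2}e^{\mu T}(1+\eta)^{\bar k}\eta\bar k.
$$

Suppose that the error on $\pi$ exceeds $\varepsilon$. Then $\sup_t|x_t|>r$, or there are too many atoms, or one of $t_1,\dots,t_{\bar k}$ is bad, or $|x_\tau-y_\tau|\ge\varepsilon$. Finally,
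$$
\eta\bar k\le TL^K\kappa^{K-n/4}\le TL^K2^{-n}
$$
for large $n$. One may assume that this is at most $1$, since otherwise there is nothing to prove. Then $(1+\eta)^{\bar k}\le e$. Adding the four probabilities and increasing $K$ completes the proof.
\end{proof}

In the two remaining proofs, $\hat x$ is the projection of $x^n_T$ onto $B_r$. Theorem \ref{thm:main}, applied with $\varepsilon/2$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Lq}
E|x_T-\hat x|^q\le(\varepsilon/2)^q+\big(E(|x_T|+r)^{2q}\big)^{1/2}\Big(2P\big(\sup_{t\le T}|x_t|>r\big)+4\varepsilon^{-2}TL^Ke^{\mu T}2^{-n}\Big)^{1/2}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:poly}}]
In this proof $K$ depends only on $\chi$. It\^o's formula for $(1+|x|^2)^{1/2}$ gives
$$
|x_t|\le1+L_0+L_0T/2+Y_t+L_0N([0,T]\times Z),
$$
where $Y$ is a continuous martingale with $\langle Y\rangle_T\le L_0T$. The exponential inequalities for $Y$ and for the Poisson law yield
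$$
P\Big(\sup_{t\le T}|x_t|>cL_0^2Tu\Big)\le2e^{-u}\qquad(u\ge1).
$$
Take $u:=K\log(L_0T/\varepsilon)$ and $r:=cL_0^2Tu$. Then A-1 and A-2 hold with $\varsigma=1$ and $L=(dmL_0r)^K$, and A-3 holds with $\mu=6mL^4$ by Remark \ref{rem:mu}. With $n:=\lceil K(\mu T+u)\rceil$, the right-hand side of \eqref{eq:Lq} for $q=2$ is at most $\varepsilon^2$. Both $L$ and $n$ are at most $(dmL_0T\log(1/\varepsilon))^K$, so the bound on the cost follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mono}}]
Take $r:=\varepsilon^{-\delta'}$, with $\delta'>0$ so small that $L^K=O(\varepsilon^{-\delta/2})$. Since all moments are finite, $P(\sup_t|x_t|>r)$ decays faster than every power of $\varepsilon$. Let $n$ be the integer part of a large multiple of $\log(1/\varepsilon)$. Then the right-hand side of \eqref{eq:Lq} is at most $\varepsilon^q$ for small $\varepsilon$. The remaining factor in the cost is
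$$
(dmn)^{K\log n}=\exp\big(O((\log\log(1/\varepsilon))^2)\big)=O(\varepsilon^{-\delta/2}),
$$
which proves the theorem.
\end{proof}

\end{document}
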